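# Universality of simple characters in type C, and the non-existence of Kazhdan–Lusztig formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula, over every field, for a family of weight multiplicities of simple modules over level one quiver Hecke algebras of affine types A and C. In type C and characteristic zero, for one fixed quiver, these multiplicities encode every Diophantine equation. We deduce that, unless counting complexity classes collapse, no signed combinatorial formula computes the characteristic zero decomposition numbers in type C. In particular no formula of Kazhdan–Lusztig type does. The same holds for category $\mathcal O$ of the queer Lie superalgebra, and for the decomposition numbers of the symmetric groups in any fixed, sufficiently large characteristic.

## 1. Introduction

### 1.1. The problem and previous results

Let $R_n$ be the level one cyclotomic quiver Hecke (KLR) algebra of type $A^{(1)}_{e-1}$ or $C^{(1)}_e$ over a field $\Bbbk$. It has Specht modules $S^\lambda$ and simple modules $D^\mu$ [HM, APS, EM]. The central problem is to find the decomposition numbers $[S^\lambda:D^\mu]$, or equivalently the characters of the simple modules.

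In type A and characteristic zero, these numbers are values of Kazhdan–Lusztig polynomials [A, VV]. Type C is studied by analogy with type A. For example, Forsberg Conde and Hudak [FH] found that homomorphisms to hook Specht modules follow the type A pattern closely. One would like a type C version of Ariki's theorem. The best previous results on this question and its relatives are the following.

- In level one type $C_\infty$, the decomposition numbers are Kazhdan–Lusztig polynomials (Bowman, Muth, Speyer and Sutton [BMSS]). Li, Speyer and Tan extended this to core blocks in affine type C (see [BMSS]).
- In affine type C, Chung, Mathas and Speyer found examples where the characteristic zero decomposition numbers differ from the canonical basis coefficients (see [BMSS]).
- For $\mathfrak q(n)$ with half-integer weights, Brundan and Davidson [BD] identified the multiplicities in category $\mathcal O$ with coefficients of Webster's orthodox basis of type C, following conjectures of Cheng, Kwon and Wang. Examples of Tsuchioka show that this is not the canonical basis, and [BD] point out the lack of an elementary algorithm for it.
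- For symmetric groups, Williamson [Wi] disproved James's conjecture.

The negative results above refute particular formulas. They leave open that some corrected canonical basis gives the answer. We rule out all such corrections, under standard complexity hypotheses.

### 1.2. Results

A function is in $\mathsf{GapP}$ if it is a difference of two $\#\mathsf P$ functions. That is, it is a signed count of objects of polynomial size that can be recognized in polynomial time. This is the standard meaning of *signed combinatorial formula* [PR]. All partitions and weights are written in unary.

The class contains the Kronecker, plethysm and Schubert coefficients. It also contains the coefficients of Kazhdan–Lusztig polynomials, because unrolling the defining recursion gives a signed sum over chains (compare [Br]). The same argument applies to any canonical basis whose bar involution has $\mathsf{GapP}$ coefficients, provided labels, degrees and chain lengths are polynomially bounded. So the characteristic zero decomposition numbers in type A are in $\mathsf{GapP}$.

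Let $\mathsf{SPP}$ be the class of languages whose indicator function is in $\mathsf{GapP}$.

**Theorem A.** *There is an absolute constant $e_0$ such that the following hold for each fixed $e\ge e_0$.*

1. *In type $C^{(1)}_e$ and characteristic zero, if $(\lambda,\mu)\mapsto[S^\lambda:D^\mu]$ is in $\mathsf{GapP}$, then $\mathsf{PP}=\mathsf{SPP}$.*
2. *In type $A^{(1)}_{e-1}$ or $C^{(1)}_e$ and odd characteristic $p$, if this function is in $\mathsf{GapP}$, then $\mathsf{Mod}_p\mathsf P=\mathsf{SPP}$. This applies to the symmetric groups in each fixed characteristic $p\ge e_0$.*
3. *If the composition multiplicities of Verma modules with half-integer highest weights for the superalgebras $\mathfrak q(n)$, $n\geq1$, are in $\mathsf{GapP}$, then $\mathsf{PP}=\mathsf{SPP}$.*

Both equalities are believed to be false. The first collapses the counting hierarchy. The second reduces counting modulo $p$ to counting modulo $2$.

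The next result is unconditional. Write $\mathsf e_k$ for the $k$-restriction functor.

**Theorem B.** *Work in type $C^{(1)}_e$ with $e\ge e_0$, in characteristic zero. From any $P\in\mathbb Z[t_1,\dots,t_d]$ one can construct:*

- *residues $k_1,\dots,k_s$ and affine-linear functions $m_1,\dots,m_s$;*
- *partitions $\lambda(a)$, for $a\in\mathbb Z_{>0}^d$, whose $2e$-runner abacus displays consist of a fixed list of rows, each repeated an affine-linear number of times,*

*such that*
$$\mathsf e_{k_1}^{m_1(a)}\cdots\mathsf e_{k_s}^{m_s(a)}D^{\lambda(a)}=0\iff P(a)=0 .$$
*Hence it is undecidable whether some member of such a family vanishes.*

Both theorems rest on Theorem 2 below. It identifies certain weight multiplicities of $D^\lambda$ with the rank of an explicit class acting on the cohomology of a product of Grassmannians. The type C relation $Q_{01}=u-v^2$ introduces a sign into this class, and so produces cancellation in characteristic zero.

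Placing Schubert calculus inside intersection forms is Williamson's idea [Wi]. Our "slots" imitate Webster's red strands [We]. Lemma 6 adapts bin packing reductions from [GJ, IPP]. Recovering a count from equality tests follows [CP].

We have not optimized $e_0$. We prove nothing about small $e$ in Theorems A and B, nor about characteristic $2$.

## 2. Specht modules

Fix $e\ge4$. In type A, put $\pi=e$ and $\bar a=a \bmod e$. In type C, put $\pi=2e$ and let $\bar a\in\{0,\dots,e\}$ be the distance from $a$ to $2e\mathbb Z$.

The box in row $i$ and column $j$ has *content* $a=\kappa+j-i$ and *residue* $\bar a$. In type C we take $\kappa=0$. In type A we allow any $\kappa$, since changing it only rotates the quiver. A *corner* is an addable or removable box. *Below* means in a strictly lower row. The *word* of a standard tableau is its residue sequence.

The algebra $R_n$ has the usual generators $1_{\mathbf k},y_d,\psi_d$, fixed by an anti-involution $*$. Its relations are determined by polynomials $Q_{ij}$, with $\psi_d^21_{\mathbf k}=Q_{k_dk_{d+1}}(y_d,y_{d+1})1_{\mathbf k}$. These are the values at $\hbar=0$ of
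$$\tilde Q_{i,i+1}(u,v)=u-v+\hbar,$$
except that in type C
$$\tilde Q_{01}(u,v)=u-(v-\hbar)^2,\qquad \tilde Q_{e-1,e}(u,v)=(u+\hbar)^2-v.$$
As usual $\tilde Q_{ji}(u,v)=\tilde Q_{ij}(v,u)$, $\tilde Q_{ii}=0$, and $\tilde Q_{ij}=1$ otherwise. Other sign conventions in type C give isomorphic algebras. In type A with $e=\operatorname{char}\Bbbk$, we have $R_n\cong\Bbbk\mathfrak S_n$ [BK].

In type A put $\xi(a)=a\hbar$. In type C put $\xi(a)=(a+1)^2\hbar^2$ if $\bar a\in\{0,e\}$. Otherwise put $\xi(a)=\pm(a+1)\hbar$ when $a\equiv\pm\bar a \pmod{2e}$. For a box $B$ of content $a$, write $\xi_B=\xi(a)$. The pair $(\bar a,\xi(a))$ determines $a$. Direct substitution gives, for $i\ne\bar a$,
$$\tilde Q_{i,\bar a}(u,\xi(a))=\pm\prod_{b=a\pm1,\ \bar b=i}(u-\xi(b)),\tag{1}$$
with a sign depending only on $i$ and $\bar a$.

These data form a content system in the sense of Evseev and Mathas. We use the following results of [EM].

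**(F1)** The deformed algebra over $\mathbb Z[\hbar]$ is cellular. Its cell module $\tilde S^\lambda$ has a $*$-invariant bilinear form and a basis $v_{\mathsf t}$ indexed by standard $\lambda$-tableaux. The weight of $v_{\mathsf t}$ is the word of $\mathsf t$. Setting $\hbar=0$ and extending scalars to $\Bbbk$ gives $S^\lambda$. The nonzero quotients $D^\lambda=S^\lambda/\operatorname{rad}\langle\,,\rangle$ are the simple modules, and
$$[S^\lambda]=[D^\lambda]+\sum_{\mu\lhd\lambda}[S^\lambda:D^\mu]\,[D^\mu].$$

**(F2)** Over $\mathbb Q(\hbar)$ there is an orthogonal basis of weight vectors $f_{\mathsf t}$, unitriangular with respect to the $v_{\mathsf t}$. If $d$ lies in box $B$, then $y_df_{\mathsf t}=\xi_Bf_{\mathsf t}$. The vector $\psi_df_{\mathsf t}$ is a combination of $f_{\mathsf t}$ and $f_{s_d\mathsf t}$, where the latter is zero if $s_d\mathsf t$ is not standard. If $s_d\mathsf t$ is standard and $d+1$ is below $d$ in $\mathsf t$, the coefficient of $f_{s_d\mathsf t}$ is $1$.

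**(F3)** We have
$$\langle f_{\mathsf t},f_{\mathsf t}\rangle=\pm\prod_{B\in\lambda}\gamma_B(\mathsf t),\qquad
\gamma_B(\mathsf t)=\frac{\prod_{B'\text{ addable}}(\xi_B-\xi_{B'})}{\prod_{B'\text{ removable}}(\xi_B-\xi_{B'})}.$$
Here $B'$ runs over the corners below $B$, with the same residue as $B$, of the shape reached when $\mathsf t$ fills $B$.

We need to control the sign in (F3). Suppose $d,d+1$ lie in boxes $B,B'$ of residues $i,j$, with $B'$ below $B$, and that $s_d\mathsf t$ is standard. By (F2) and the KLR relations, the swap multiplies the norm by $\tilde Q_{ij}(\xi_B,\xi_{B'})$ if $i\ne j$, and by $-(\xi_B-\xi_{B'})^{-2}$ if $i=j$. By (1), *the sign in (F3) therefore changes by a factor depending only on $i$ and $j$.*

A *run* is a word $k^m$. For a word given as a concatenation of runs, $\mathbf k=k_1^{m_1}\cdots k_s^{m_s}$, and a module $Y$, put
$$\operatorname{mult}_{\mathbf k}(Y)=\frac{\dim 1_{\mathbf k}Y}{m_1!\cdots m_s!}.$$
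The nil-Hecke algebras of the runs act on $1_{\mathbf k}Y$. The nil-Hecke algebra on $m$ strands is an $m!\times m!$ matrix algebra over the symmetric polynomials. So if the $y_d$ are nilpotent and $\operatorname{mult}_{\mathbf k}(Y)=1$, then $1_{\mathbf k}Y$ is irreducible over these algebras. It is then the tensor product of the coinvariant algebras of the runs, with the $y_d$ acting by multiplication.

## 3. Weight multiplicities as ranks

### 3.1. Networks

Fix $N\ge2$ with $e\ge2N$. Let $J=\{0,\dots,N-1\}$ in type C and $J=\{1,\dots,N-1\}$ in type A. A *$J$-box* is a box with residue in $J$.

A *network* is a finite set $V$ of *nodes* $v=(t_v,i_v)\in\mathbb Z\times J$ with $t_v\equiv i_v \pmod 2$. Each node has a *type* $(n'_v,n''_v)\in\mathbb N^2$ with $n_v=n'_v+n''_v\ge1$. There is an arrow $u\to v$ whenever $t_v=t_u+1$ and $|i_v-i_u|=1$. So a network is an induced subgraph of a strip of the square lattice. We number the nodes $1,\dots,r$ so that $t_v$ is weakly increasing.

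Attach to $v$ sets of variables $X'_v$ and $X''_v$, of sizes $n'_v$ and $n''_v$. Let $H_v$ be the ring of integer polynomials symmetric in each set, modulo the positive degree polynomials symmetric in their union. This is the cohomology ring of the Grassmannian $\mathrm{Gr}(n'_v,n_v)$. Put $H_V=\bigotimes_vH_v$ and
$$Q_V=\prod_{u\to v}\ \prod_{x\in X''_u,\ x'\in X'_v}Q_{i_ui_v}(x,x')\ \in H_V .$$
Let $\operatorname{rk}_\Bbbk(V)$ be the rank of multiplication by $Q_V$ on $H_V\otimes\Bbbk$.

### 3.2. Scaffolds

A *scaffold* for $V$ consists of partitions $\varnothing=\rho_{-1}\subset\rho_0\subset\dots\subset\rho_r$ and words $\mathbf b_0,\dots,\mathbf b_r$, each divided into runs, with three properties.

- **(S1)** Start from $\rho_{v-1}$. For each run $k^m$ of $\mathbf b_v$ in turn, add all addable $k$-boxes that lie in $\rho_r$. This adds exactly $m$ boxes, and no other $k$-corner lies below any of them. The process ends at $\rho_v$.
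- **(S2)** No $\rho_v$ has a removable $J$-box. For $v\ge1$, the addable $J$-boxes of $\rho_v$ are those of $\rho_{v-1}$ together with $n_v$ further boxes of residue $i_v$. We call these the *slots* of $v$.
- **(S3)** For $v\ge1$, the slots of $v$ and the boxes of $\rho_v/\rho_{v-1}$ lie below all addable $J$-boxes of $\rho_{v-1}$.

**Lemma 1.** *Every network has a scaffold, computable in time polynomial in $e$ and $\sum n_v$.*

*Proof.* The *holes* of a partition $\nu$ are the half-integers $\kappa+j-\nu'_j-\frac12$ for $j\ge1$. They determine $\kappa$ and $\nu$. Adding a box of content $a$ moves a hole from $a+\frac12$ to $a-\frac12$. The partition is a $\pi$-core if its set of holes is stable under adding $\pi$.

A *train at position $a$* is a set of holes $a+\frac12,\dots,a+N-\frac12$. An isolated train contributes an addable box of content $a$ and a removable box of content $a+N$.

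Put $\ell_v=n_v+\dots+n_r$ and $\ell_{r+1}=0$. Let $\rho_0$ have trains at the positions $-e-N-\pi j$ for $0\le j<\ell_1$. In type A, its other holes are the half-integers greater than $-N$. In type C, they are the positive half-integers whose negatives are not in a train. Then $\rho_0$ is a $\pi$-core. In type C it is self-conjugate, with $\kappa=0$.

Such a core never has both an addable and a removable box of the same residue. Removing all its removable $k$-boxes gives a core of the same kind. Iterating and reversing gives a word $\mathbf b_0$ in which every run adds all addable $k$-boxes to a partition with no removable $k$-box.

From now on we move a leftmost group of trains simultaneously to the left, using two moves.

- An ordinary move takes a train from $a$ to $a-1$, one hole at a time. It uses $N$ runs, adding boxes of contents $a,\dots,a+N-1$. The train's corners have contents in $[a-1,a+N]$. These contents have distinct residues in type A. They do so in type C provided $a \bmod e\in[1,e-N]$.
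- In type C, when $e$ divides $a$, we instead take the train from $a$ to $a-N$. This adds an $N\times N$ square, which we add hook by hook. Each run adds to the square either a diagonal box or a mirror pair of boxes, of contents $a\pm j$. No other content in $[a-N,a+N]$ has that residue.

Starting from a position congruent to $e-N$ modulo $\pi$, these moves carry a train through a full period $\pi$. Each run of residue $k$ adds every $k$-corner of the moving trains.

Define $\mathbf b_v$ as follows. First move the $\ell_v$ leftmost trains by $e-N-i_v$, to positions congruent to $i_v$. The rightmost $n_v$ of them stop there for good. Then move the other $\ell_{v+1}$ on, until they have travelled a full period.

At each step, all boxes of $\rho_r$ still to be added lie in the columns of the moving trains. These are the leftmost columns, which gives (S1) and (S3). A stopped train has an addable box of residue $i_v$ and a removable box of residue $i_v+N\notin J$. A waiting train has corners of residues $e-N$ and $\bar e$, both outside $J$. The only other $J$-corner is the addable box of content $0$ in type C, which never changes. This gives (S2). ∎

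### 3.3. The rank formula

Given a scaffold, let $\lambda$ be $\rho_r$ together with all the slots. Define the words
$$\mathbf j=\mathbf b_0\prod_{v}\mathbf b_v\,i_v^{n_v},\qquad
\mathbf i=\mathbf b_0\prod_{t}\Big(\prod_{t_v=t}\mathbf b_v\,i_v^{n'_v}\prod_{t_u=t-1}i_u^{n''_u}\Big),$$
with all products in increasing order. On $1_{\mathbf j}S^\lambda$, identify $X'_v$ with the first $n'_v$ generators $y_d$ of the run $i_v^{n_v}$, and $X''_v$ with the last $n''_v$.

**Theorem 2.** *For every network, every scaffold and every field,*
$$\operatorname{mult}_{\mathbf i}(D^\lambda)=\operatorname{rk}_\Bbbk(V).$$
*Moreover, $\operatorname{mult}_{\mathbf j}(S^\lambda)=1$. There is a product $\tau$ of generators $\psi_d$, not involving the strands of $\mathbf b_0$, which maps $1_{\mathbf j}S^\lambda$ bijectively onto $1_{\mathbf i}S^\lambda$ and satisfies $\tau^*\tau=\pm Q_V$ on $1_{\mathbf j}S^\lambda$.*

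*Proof.* Call a word *good* if it arises from $\mathbf b_0\cdots\mathbf b_r$ by inserting, for each node $v$, $n_v$ letters $i_v$, called the *letters of $v$*. They must be inserted between the words $\mathbf b_w$ or at the end. They must come after $\mathbf b_v$, and before every $\mathbf b_w$ with $w>v$ and $i_w=i_v$. Both $\mathbf i$ and $\mathbf j$ are good.

**Step 1: the tableaux of a good word.** We claim that the standard $\lambda$-tableaux with a given good word are exactly the following. Each run of each $\mathbf b_v$ fills the boxes prescribed by (S1), in any order. The letters of $v$ fill the slots of $v$, in any order.

All these fillings are standard. Conversely, suppose that after $\mathbf b_{v-1}$ the filled part of $\rho_r$ is $\rho_{v-1}$. By (S2), no addable $J$-box of $\rho_{v-1}$ lies in $\rho_r$. So the inserted letters that come next fill slots.

By induction on the runs of $\mathbf b_v$, the filled part of $\rho_r$ stays inside the shape prescribed by (S1). Letters outside $J$ cannot fill slots. By counting, they fill all boxes of $\rho_v/\rho_{v-1}$ with residue outside $J$. By (S2), every removable box of $\rho_v$ is then filled, and hence so is all of $\rho_v$. Counting again, each run fills exactly its prescribed boxes.

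Finally, a slot of $w$ cannot be filled by a letter inserted before $\mathbf b_w$. So the letters of $v$ fill slots of nodes $w\le v$ with $i_w=i_v$. Those with $w<v$ are already full, by induction. This proves the claim. In particular $\operatorname{mult}_{\mathbf j}(S^\lambda)=1$.

**Step 2: the form on $1_{\mathbf j}\tilde S^\lambda$ is unimodular.** The factor $\gamma_B(\mathsf t)$ depends only on the rows at and below $B$ at the moment $B$ is filled. Let $\mathsf t$ have word $\mathbf j$. By (S1)–(S3), the only corners that contribute to $\gamma_B(\mathsf t)$ are the boxes $B'$ below $B$ in the same run. Such a box contributes $\xi_B-\xi_{B'}$ if it is filled after $B$, and the inverse otherwise.

Each order occurs in half of the tableaux. So $\prod_{\mathsf t}\langle f_{\mathsf t},f_{\mathsf t}\rangle=\pm1$. By unitriangularity, this is the Gram determinant of the $v_{\mathsf t}$ with word $\mathbf j$.

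**Step 3: the map $\tau$.** To pass from $\mathbf j$ to $\mathbf i$, move the last $n''_u$ letters of each node $u$ to the right, one letter at a time, starting with the rightmost. Such a letter passes $\mathbf b_v$ and the first $n'_v$ letters of $v$, for each $v>u$ with $t_v\le t_u+1$. All these nodes have $i_v\ne i_u$, and the residues are adjacent exactly when $u\to v$.

Let $\sigma$ be the resulting permutation and $\tau$ the corresponding product of the $\psi_d$. We claim that $\tau f_{\mathsf t}=f_{\sigma\mathsf t}$.

Break the motion into steps in which one letter passes either one inserted letter or one whole word $\mathbf b_v$. Each step joins two good words. The moving entry lies in a slot, which is removable in $\lambda$. By (S3), this slot is above the boxes being passed. So (F2) gives the expected basis vector with coefficient $1$.

Any other term comes from omitting a transposition. For a single inserted letter, such a term has the wrong weight. For a word $\mathbf b_v$, it would leave a letter of $\mathbf b_v$ in a slot, contrary to Step 1. This proves the claim.

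By Step 1, $\mathsf t\mapsto\sigma\mathsf t$ is a bijection between the tableaux with words $\mathbf j$ and $\mathbf i$. By unitriangularity, $\tau$ has determinant $\pm1$ in the bases $v_{\mathsf t}$. So it is bijective after any specialization.

**Step 4: the change of norm.** By (S3), $\gamma_B(\sigma\mathsf t)=\gamma_B(\mathsf t)$ unless $B$ holds one of the last $n''_u$ letters of some node $u$.

Take such a $B$. When $\sigma\mathsf t$ fills $B$, two kinds of additional boxes are present below it. They come from the nodes $v>u$ with $t_v\le t_u+1$.

- The boxes of $\rho_v/\rho_{v-1}$. By (S2), together they do not change the $i_u$-corners.
- The slots $B'$ holding the first $n'_v$ letters of $v$. Filling $B'$ creates an addable box or destroys a removable box on each neighbouring diagonal. By (1), this multiplies $\gamma_B$ by $\pm\tilde Q_{i_ui_v}(\xi_B,\xi_{B'})$.

All signs depend only on residues, so not on $\mathsf t$. Let $\tilde Q_V$ be defined like $Q_V$, using the $\tilde Q_{ij}$. By orthogonality,
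$$\langle\tau f,\tau f'\rangle=\pm\langle f,\tilde Q_Vf'\rangle\qquad(f,f'\in1_{\mathbf j}\tilde S^\lambda).$$
Hence $\tau^*\tau=\pm\tilde Q_V$ on this weight space.

**Step 5: specialization.** The dimension of $1_{\mathbf i}D^\lambda$ is the rank of the form on $1_{\mathbf i}S^\lambda$. By Steps 2–4, this is the rank of $Q_V$ on $1_{\mathbf j}S^\lambda$.

That space is the tensor product of the coinvariant algebras of the runs of $\mathbf j$. It is free over $H_V\otimes\Bbbk$, of rank equal to the product of the factorials of the run lengths of $\mathbf i$. Dividing by this product proves the theorem. ∎

## 4. Computing with networks

### 4.1. Flow graphs

Write $\mathsf h_j$, $\mathsf p_j$ and $\mathsf s_\mu$ for the complete, power sum and Schur symmetric functions. Put $\phi_c(z,z')=\sum_{j=0}^cz^jz'^{\,c-j}$.

A *flow graph* is a finite loopless multigraph with the following data. Each vertex $v$ has a variable $z_v$ and a *demand* $\delta(v)\in\mathbb N$. Each edge $uv$ has a *capacity* $c$ and the *factor* $\phi_c(z_u,z_v)$. A *unit edge* has capacity $1$. We allow two exceptions.

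- One vertex may be a *register* of type $(k,n)$, with variables $x_1,\dots,x_k$. An edge of capacity $c$ from $u$ to the register has factor
$$(x_1\cdots x_k)^c\sum_{j=0}^cz_u^j\,\mathsf h_j(x_1^{-1},\dots,x_k^{-1}).\tag{2}$$
- One edge $uv$ between ordinary vertices may be *negative*, with factor $z_u-z_v$.

We require the product of all factors to have the same degree as $\mathsf s_{(n^k)}(x)\prod_vz_v^{\delta(v)}$. The *value* $Z$ of the graph is the coefficient of this term, using the Schur basis for the register. If there is no register, omit the Schur function.

A *drawing of width $w$* is an embedding in the closed upper half-plane, with vertices drawn as horizontal segments and edges as polygonal arcs. Each vertical line must meet it in at most $w$ points. The negative edge, if present, must touch the boundary line.

**Lemma 3.** *For each $w$ there is an $N$ with the following property. A flow graph with a drawing of width $w$ determines, in polynomial time, a network $V$ such that*
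$$\operatorname{rk}_\Bbbk(V)=\begin{cases}1&\text{if }Z\ne0\text{ in }\Bbbk,\\0&\text{otherwise.}\end{cases}$$
*The set of nodes depends only on the drawing. Their types are affine-linear in the demands, the capacities and the register type. Residue $0$ occurs only if there is a negative edge.*

*Proof.* Represent a vertex $v$ by a *bar*: a directed lattice path of nodes of type $(1,\delta(v))$. For the register, use type $(k,n)$.

Represent an edge of capacity $c$ by a *wire*: a nonempty lattice path of nodes of type $(1,c)$, with arrows in any direction. Join each end of the wire to the appropriate bar by an arrow pointing into the bar.

Represent the negative edge $uv$ by a horizontal translate of this pattern:

- a node $(0,0)$ of type $(1,1)$;
- a bar of nodes $(-j,j)$ of type $(2,1)$ and a bar of nodes $(j,j)$ of type $(1,2)$, for $1\le j\le4$;
- a unit wire $(-1,3),(0,4),(1,3)$ between these bars;
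- a unit wire from $(-3,5)$ through $(-4,6)$ to $u$, and one from $(3,5)$ through $(4,6)$ to $v$.

We need a layout with no further arrows. Cut the drawing by vertical lines into slices with at most one event each. An event is the end of a vertex or edge, an edge turning back, or the negative edge touching the boundary. For given $w$ there are finitely many combinatorial kinds of slice.

Draw each kind once in the lattice, with its strands entering and leaving in rows $20,40,\dots$. A wire can be attached from above on a rising stretch of a bar, and from below on a falling stretch. Concatenating these pictures gives the layout, with $N$ depending only on $w$.

We now evaluate $Q_V$, ignoring overall signs. *Integrating* over a node means taking the coefficient of the top class of its ring.

*Bars.* The factor of an arrow $u\to v$ inside a bar is $\prod(x-x')$ over $x\in X''_u$ and $x'\in X'_v$. This is the Euler class of the bundle of maps from the tautological subbundle at $v$ to the quotient bundle at $u$. That is the class of the diagonal in the square of the Grassmannian. So integrating over $u$ transfers any class from $H_u$ to $H_v$. Each bar therefore acts as a single node.

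*Wires.* For a node of type $(1,c)$, write $X'=\{z\}$. Its ring is $\mathbb Z[z]/(z^{c+1})$, and $\prod_{x\in X''}(T-x)=\phi_c(z,T)$. So an arrow from this node to a node of type $(1,m)$ with variable $z'$ has factor $\phi_c(z,z')$. An arrow from it to the register has factor $\prod_j\phi_c(z,x_j)$, which equals (2) modulo $z^{c+1}$.

If $g$ has degree at most $c$, the coefficient of $z^c$ in $\phi_c(z',z)g(z)$ is $g(z')$. So integrating over the nodes of a wire leaves the factor of its edge.

*The negative edge.* Write $X''=\{-z\}$ on the left bar and $X'=\{z'\}$ on the right bar. At the node $(0,0)$ write $X'=\{y\}$ and $X''=\{-y\}$, with $y^2=0$. Since $Q_{01}(u,v)=u-v^2$, its two arrows contribute $(y-z^2)(-y-z'^2)$. The coefficient of $y$ is $z^2-z'^2$. The whole pattern therefore contributes
$$[z^2z'^2]\ (z_u+z)(z^2-z'^2)(z+z')(z'+z_v)=z_u-z_v .$$

Give $y$ degree $2$ and all other variables degree $1$. Then $Q_V$ is homogeneous of top degree, and equals $\pm Z$ times the top class of $H_V$. The lemma follows. ∎

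### 4.2. Gadgets

A *gadget of weight $(a,b)$* is a piece of flow graph with two terminals $u,v$, such that extracting the coefficients at its interior vertices leaves $az_u+bz_v$. Its *ratio* is $a/b$. A unit edge has weight $(1,1)$, and a negative edge has weight $(1,-1)$. Exchanging the terminals exchanges $a$ and $b$.

*Series.* Join gadgets of weights $(a,b)$ and $(a',b')$ at a vertex of demand $1$. The result has weight $(aa',bb')$, so ratios multiply.

The next two constructions use new vertices $u',v'$ and unit edges $uu'$ and $v'v$.

*Sum.* Place two gadgets in parallel between $u'$ and $v'$, with $\delta(u')=1$ and $\delta(v')=2$. The result has weight $(ab'+a'b,\ bb')$, so ratios add.

*Variable.* Join $u'$ and $v'$ by two edges of capacity $c\ge1$, with $\delta(u')=c$ and $\delta(v')=c+1$. For $j\le c$, the coefficient of $z^jz'^{\,2c-j}$ in $\phi_c(z,z')^2$ is $j+1$. So the result has weight $(c+1,c)$ and ratio $1+1/c$.

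Any nonempty sum of monomials in the numbers $1+1/c$ is therefore the ratio of a gadget with $b>0$. Form a series chain for each monomial, and apply the sum construction repeatedly. The result is a *ladder* whose rungs are these chains. With slanted rungs it has absolutely bounded width, with both terminals at the same end.

Taking $c=1$ and using binary expansion, every positive integer $a$ has a ladder of weight $(a,1)$ and size $O(\log^2(2a))$.

*Comparison.* Put in series a ladder of weight $(a,b)$, a negative edge, and the reverse of a ladder of weight $(a',b')$. The result has weight
$$(ab',\,-a'b).\tag{3}$$
Draw the first ladder on the left and the second on the right, with the negative edge joining their lower terminals.

All flow graphs used below have width bounded by one absolute constant. Let $N$ be the corresponding number from Lemma 3, and put $e_0=2N$.

### 4.3. Proof of Theorem B

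For $D\ge\deg P$, the function $P(t)\prod_it_i^{-D}$ is an integer polynomial in the quantities $1+1/t_i$. Write it as $F_+-F_-$, where $F_+$ and $F_-$ are nonzero and have nonnegative coefficients.

Build ladders with ratios $F_+$ and $F_-$, using variable gadgets with capacities $a_1,\dots,a_d$. Form their comparison gadget, and identify its two terminals to a vertex of demand $1$. By (3), the value of this flow graph is a nonzero multiple of $P(a)$. Its drawing does not depend on $a$.

Lemma 3, Lemma 1 and Theorem 2 give $\lambda(a)$ and $\mathbf i=\mathbf b_0\mathbf i'$ such that
$$1_{\mathbf i}D^{\lambda(a)}=0\iff P(a)=0.$$

In Lemma 1, the residues of the runs of $\mathbf i'$ depend only on the set of nodes, and their lengths are linear in the types. The abacus display of $\lambda(a)$ has $n_v$ equal consecutive rows for the stopped trains of each node $v$. It has $\ell_1$ equal consecutive rows for the mirror images of the initial trains. Its remaining rows are fixed. So the data have the required form.

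Restricting $D^{\lambda(a)}$ along $\mathbf i'$ gives a module over the block of $\rho_0$. The weight of this block is a Weyl conjugate of the highest weight, so the block has only one simple module [EM, Theorem B]. The word $\mathbf b_0$ occurs in that module. Hence the restriction vanishes exactly when $1_{\mathbf i}D^{\lambda(a)}=0$.

Undecidability now follows from the unsolvability of Hilbert's tenth problem [M]. ∎

## 5. Proof of Theorem A(1) and A(2)

We use these standard facts.

- $\mathsf{GapP}$ is closed under uniform sums of exponentially many terms and products of polynomially many terms. Also $\mathsf P^{\mathsf{SPP}}=\mathsf{SPP}\subseteq\mathsf{PP}\cap\mathsf{Mod}_p\mathsf P$ [FFK].
- The number $\operatorname{pm}(\Gamma)$ of perfect matchings of a bipartite multigraph is $\#\mathsf P$-hard. For odd $p$, deciding whether $p\nmid\operatorname{pm}(\Gamma)$ is $\mathsf{Mod}_p\mathsf P$-hard [V].

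**Lemma 4.** *If the decomposition numbers are in $\mathsf{GapP}$, then so is $V\mapsto\operatorname{rk}_\Bbbk(V)$, with the types written in unary.*

*Proof.* Inverting the formula in (F1) gives
$$\operatorname{mult}_{\mathbf i}(D^\lambda)=\sum_{\lambda=\nu_0\rhd\dots\rhd\nu_s}(-1)^s\operatorname{mult}_{\mathbf i}(S^{\nu_s})\prod_{j=1}^s[S^{\nu_{j-1}}:D^{\nu_j}],$$
where we put $[S^\nu:D^\mu]=0$ if $D^\mu=0$. Chains in the dominance order have length at most $|\lambda|^2$. The number $\operatorname{mult}_{\mathbf i}(S^\nu)$ counts the ways to build $\nu$ run by run, so it is in $\#\mathsf P$. Now apply Lemma 1 and Theorem 2. ∎

Put $\mathsf H(z)=\sum_j\mathsf h_jz^j$. For $q\ge1$, define symmetric functions $g_m$ by
$$\sum_mg_mz^m=(z\mathsf H)'\,\mathsf H^{q-1}=\Big(1+\sum_{m\ge1}\mathsf p_mz^m\Big)\mathsf H^q.\tag{4}$$
For $m=(m_1,\dots,m_t)\in\mathbb N^t$ with sum $M=kA>0$, put
$$Z_q(m)=\langle\mathsf s_{(A^k)},\,g_{m_1}\cdots g_{m_t}\rangle .$$

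**Lemma 5.** *The following numbers are values of flow graphs of absolutely bounded width:*

1. *$Z_q(m)$, with no negative edge;*
2. *$aZ_q(m')-a'Z_q(m)$, where $a,a'$ are positive integers and $m'$ arises from $m$ by moving one unit from position $j$ to position $j+1$.*

*The graphs, with their data in unary, are computable in time polynomial in $t,q,M,\log a$ and $\log a'$.*

*Proof.* Take a register of type $(k,\,tqM-A)$. For each $j$, take a vertex $u_j$ of demand $m_j$ and a vertex $u'_j$ of demand $2M$. Join $u_j$ to the register by $q-1$ edges, $u_j$ to $u_j'$ by two edges, and $u'_j$ to the register by one edge. All capacities are $M$.

Draw the register as a long segment with the $u_j$ in a row beneath it, and place the connections one after another. The width is bounded.

Extracting the coefficient at $u'_j$ leaves
$$(x_1\cdots x_k)^M\sum_{i\le M}(i+1)z_{u_j}^i\mathsf h_i(x^{-1}).$$
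Extracting the coefficients at all the $u_j$ then leaves
$$(x_1\cdots x_k)^{tqM}\prod_jg_{m_j}(x^{-1}).$$
For $L\geq\mu_1$ we have $(x_1\cdots x_k)^L\,\mathsf s_\mu(x^{-1})=\mathsf s_{(L-\mu_k,\dots,L-\mu_1)}(x)$. So the value is $Z_q(m)$.

For the second number, raise the demand of $u_{j+1}$ by one. Join $u_j$ to $u_{j+1}$ by a comparison gadget of weight $(a,-a')$. Place its ladders at the far left and far right, and run the connecting edges beneath the row of vertices. ∎

**Lemma 6.** *Let $\Gamma$ be a nonempty bipartite multigraph with equal sides and no isolated vertex. In polynomial time one can compute positive integers $k,A,m_1,\dots,m_t$ in unary, with $\sum m_j=kA$, and an integer $g\ge0$, such that*
$$\langle\mathsf s_{(A^k)},\,\mathsf p_{m_1}\cdots\mathsf p_{m_t}\rangle=(-1)^{\binom k2}\,2^g\operatorname{pm}(\Gamma).$$

*Proof.* We may replace a vertex by a path of length two, dividing its edges between the two ends. This preserves $\operatorname{pm}(\Gamma)$. So assume all degrees are at most $3$, and let $g$ be the number of vertices of degree $3$. Number the edges $1,\dots,k$, and number the vertices on each side consecutively from $1$.

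Define *items* in $\mathbb Z^7$ as follows.

- For the $j$th edge $uv$, take $(k+1-2j,\,-u,\,-v,\,0,\,1,\,0,\,0)$.
- For a left vertex $u$, take $\deg u$ items $(0,u,0,\epsilon,0,1,0)$.
- For a right vertex $v$, take $\deg v$ items $(0,0,v,-\epsilon,0,0,1)$.

At each vertex one item is *marked*, with $\epsilon=1$, and the others have $\epsilon=0$.

Encode $(a_0,\dots,a_6)$ as the integer $\sum_ia_i(4k^2)^i$. Let the $m_j$ be the encoded items, and let $A$ encode $(0,0,0,0,1,1,1)$. These integers are positive and $\sum m_j=kA$. The base is large enough that the equations below hold coordinate by coordinate.

By the Frobenius character formula, the scalar product is $\sum_{w\in\mathfrak S_k}\operatorname{sgn}(w)\,c_w$. Here $c_w$ counts the placements of the items into bins $1,\dots,k$ such that bin $j$ has sum $A+w(j)-j$.

The last three coordinates force each bin to hold one item of each kind. The first coordinate then shows that the numbers $w(j)-j$ are a rearrangement of the numbers $k+1-2j$. The sum $\sum_j(w(j)-j)^2$ has a unique maximum, at $w(j)=k+1-j$. So $w$ is this permutation, and edge $j$ lies in bin $j$.

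The remaining coordinates say that each edge shares its bin with one item of each endpoint, and that these are both marked or both unmarked. So the marked bins form a perfect matching. Each perfect matching arises in $\prod_v(\deg v-1)!=2^g$ ways. ∎

*Proof of Theorem A(2).* Given $\Gamma$, take the data of Lemma 6. Let $q$ be the least power of $p$ exceeding $M=kA$. Then $\mathsf H^q\equiv1$ modulo $(p,z^q)$. By (4), $g_{m_j}\equiv\mathsf p_{m_j}\pmod p$. So
$$Z_q(m)\equiv\pm2^g\operatorname{pm}(\Gamma)\pmod p.$$

Lemma 5(1) and Lemma 3 give a network, valid in both types, with $\operatorname{rk}_\Bbbk(V)=1$ if $p\nmid\operatorname{pm}(\Gamma)$ and $\operatorname{rk}_\Bbbk(V)=0$ otherwise. By Lemma 4, a $\mathsf{Mod}_p\mathsf P$-hard language lies in $\mathsf{SPP}$. For symmetric groups, take type A with $e=p$. ∎

Theorem A(1) follows from Lemma 4 and the next proposition.

**Proposition 7.** *If $V\mapsto\operatorname{rk}_{\mathbb Q}(V)$ is in $\mathsf{GapP}$ for type C networks with our fixed $N$, then $\mathsf{PP}=\mathsf{SPP}$.*

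*Proof.* Let $q\ge k$. By (4) and the Cauchy identity,
$$g_n=(1+n/q)\sum_{|\mu|=n}\mathsf s_\mu(1^q)\,\mathsf s_\mu .$$
Every $\mu$ with at most $k$ rows has a positive coefficient here. So $Z_q(m)$ is a positive integer for every $m$ with sum $M$. Evaluating at $k$ variables equal to $1$ shows that $Z_q(m)\le(1+M)^t(qk)^M$.

Choose a sequence $m^{(0)}=(M,0,\dots,0),\ m^{(1)},\dots,m^{(s)}=m$, with $s\le tM$, in which each step moves one unit one place to the right. Put
$$a_0=Z_q(m^{(0)})=(1+M/q)\,\mathsf s_{(A^k)}(1^q).$$
This is computable in polynomial time by the hook-content formula.

Exactly one sequence of positive integers $a_1,\dots,a_s$ satisfies
$$a_{j-1}Z_q(m^{(j)})-a_jZ_q(m^{(j-1)})=0\qquad(1\le j\le s),$$
namely $a_j=Z_q(m^{(j)})$. By Lemma 5(2) and Lemma 3, the indicator of the $j$th equation is $1-\operatorname{rk}_{\mathbb Q}(V_j)$, for a network $V_j$ computable in polynomial time from the data and $a_{j-1},a_j$.

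Hence the $i$th binary digit of $Z_q(m)$ is
$$\sum_{a_1,\dots,a_s}(i\text{th digit of }a_s)\prod_{j=1}^s\big(1-\operatorname{rk}_{\mathbb Q}(V_j)\big),$$
where each $a_j$ ranges up to the bound above. This is a $\mathsf{GapP}$ function with values in $\{0,1\}$. So $Z_q(m)$ is computable in polynomial time with an $\mathsf{SPP}$ oracle.

Now take the data of Lemma 6. By (4), $Z_q(m)$ is a polynomial in $q$ of degree at most $M$. Its value at $q=0$ is $(-1)^{\binom k2}2^g\operatorname{pm}(\Gamma)$. Interpolating at $q=k,\dots,k+M$ computes $\operatorname{pm}(\Gamma)$. Therefore
$$\mathsf{PP}\subseteq\mathsf P^{\#\mathsf P}\subseteq\mathsf P^{\mathsf{SPP}}=\mathsf{SPP}.\qquad∎$$

## 6. Proof of Theorem A(3)

Work over $\mathbb C$. Let $\mathcal O$ be the highest weight category that Brundan and Davidson attach to $\mathfrak q(n)$. It has Verma modules $\Delta(\mathbf a)$ and simple modules $L(\mathbf a)$, for $\mathbf a\in(\frac12+\mathbb Z)^n$. Its composition multiplicities are those of $\mathfrak q(n)$, ignoring parity. They vanish unless the two weights are comparable in the root order of $\mathfrak{gl}_n$. We use four known results.

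**(Q1)** [BD] The category $\mathcal O$ has a categorical action of type $C_\infty$, by exact biadjoint functors $E_i,F_i$ with nilpotent dots. The class $[E_i\Delta(\mathbf a)]$ is the sum of the $[\Delta(\mathbf a-\varepsilon_j)]$ over all $j$ with $|a_j-\frac12|=i$.

Write $F_{\mathbf k}=F_{k_d}\cdots F_{k_1}$ and $E_{\mathbf k}=E_{k_1}\cdots E_{k_d}$. Let $R(\beta)$ be the KLR algebra on the set $I^\beta$ of words with letter multiset $\beta$.

**(Q2)** [R1, Lemma 5.4; R2, §4] Suppose $E_iP=0$ for all $i<K$, and that the letters of $\beta$ are less than $K$. Then $\operatorname{End}(\bigoplus_{\mathbf k\in I^\beta}F_{\mathbf k}P)$ is generated by the commuting actions of $R(\beta)$ and $\operatorname{End}(P)$.

**(Q3)** [P] If $\mathbf a$ is strictly decreasing and no two of its entries sum to zero, then $[L(\mathbf a)]=\sum_{w\in\mathfrak S_n}\operatorname{sgn}(w)[\Delta(w\mathbf a)]$.

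**(Q4)** [KL] Simple $R(\beta)$-modules with nilpotent dots are self-dual, and their characters are linearly independent.

Assume the multiplicities $[\Delta(\mathbf a):L(\mathbf c)]$ are in $\mathsf{GapP}$. Let $V$ be a type C network with $r$ nodes. By Proposition 7, it suffices to express $\operatorname{rk}_{\mathbb C}(V)$ as a $\mathsf{GapP}$ function.

**Step 1: a scaffold of finite type.** Put $K=(r+1)N$ and $e=K+1$. Let $v(1)\le\dots\le v(\ell)$ list the nodes, with $v$ repeated $n_v$ times.

Let $\rho_0$ be the self-conjugate $2e$-core whose negative holes are the half-integers in the intervals
$$\big(Nv(j)-2ej,\ \ e-2ej\big),\qquad1\le j\le\ell.$$
Define $\mathbf b_0$ as in Lemma 1. Call $(-e-2ej,\ e-2ej)$ *window $j$*, and measure positions in it relative to $-2ej$.

The word $\mathbf b_v$ moves the first $N$ holes of each window with $v(j)=v$ from position $Nv$ to position $i_v$, by ordinary moves. The corners in each such window have distinct residues. The residues used are less than $N(v+1)$, while the corners in the windows of later nodes have residues at least $N(v+1)$. Afterwards, the corners of such a window have residues $i_v$, $i_v+N$, $N(v+1)$ and $e$, and only the first lies in $J$. So (S1)–(S3) hold.

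Write $\mathbf i=\mathbf b_0\mathbf i'$ and $\mathbf j=\mathbf b_0\mathbf j'$. Let $\beta$ be the multiset of residues of $\lambda/\rho_0$. All its letters are less than $K$.

**Step 2: a simple $R(\beta)$-module.** Take the sum of the weight spaces of $S^\lambda$ whose words begin with $\mathbf b_0$. Let $Y$ be its image under a primitive idempotent of the tensor product of the nil-Hecke algebras of the runs of $\mathbf b_0$. Then $Y$ is an $R(\beta)$-module, and $\dim1_{\mathbf k}Y$ counts the standard tableaux of shape $\lambda/\rho_0$ with word $\mathbf k$.

By Theorem 2, $\operatorname{mult}_{\mathbf j'}(Y)=1$. So exactly one composition factor $D$ of $Y$ has $1_{\mathbf j'}D\ne0$. It occurs once, and $\operatorname{mult}_{\mathbf j'}(D)=1$.

The module $D$ is a quotient of $R(\beta)1_{\mathbf j'}Y$, so $1_{\mathbf i'}D=\tau1_{\mathbf j'}D$. Since $D$ is self-dual, $\tau^*$ is injective on $1_{\mathbf i'}D$. So $\dim1_{\mathbf i'}D$ is the rank of $\tau^*\tau=\pm Q_V$ on $1_{\mathbf j'}D$. This gives
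$$\operatorname{mult}_{\mathbf i'}(D)=\operatorname{rk}_{\mathbb C}(V).\tag{5}$$

**Step 3: transfer to $\mathcal O$.** In each window of $\lambda$, list the relative positions of the holes less than $K$, and negate them. This gives a strictly decreasing tuple in which no two entries sum to zero. Let $\mathbf a$ be the concatenation of these tuples, and let $W$ be the corresponding Young subgroup. Put
$$X=\sum_{w\in W}\operatorname{sgn}(w)[\Delta(w\mathbf a)].$$
Define $\mathbf a_0$ and $X_0$ from $\rho_0$ in the same way.

By (Q3) and parabolic induction, a positive multiple of $X$ is the class of a module. So all $[X:L(\mathbf c)]$ are nonnegative. By (Q1), for $i<K$ the operator $E_i$ acts on such alternating sums by removing boxes of residue $i$. Hence $E_iX_0=0$ for $i<K$, and
$$E_{\mathbf k}X=(\dim1_{\mathbf k}Y)\,X_0\qquad(\mathbf k\in I^\beta).$$

Let $P_0$ be the projective cover of $L(\mathbf a_0)$. The functor
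$$\Phi=\bigoplus_{\mathbf k\in I^\beta}\operatorname{Hom}(F_{\mathbf k}P_0,-)$$
is exact and takes values in $R(\beta)$-modules. It satisfies $\dim1_{\mathbf k}\Phi(U)=[E_{\mathbf k}U:L(\mathbf a_0)]$. Since $[X_0:L(\mathbf a_0)]=1$, (Q4) gives $\Phi(X)=[Y]$.

We claim that $\Phi$ sends each constituent of $X$ to a simple module or to zero. Let $\mathcal C$ be the Serre subcategory of objects killed by $E_iE_{\mathbf k}$ for all $i<K$ and $\mathbf k\in I^\beta$. By nonnegativity, $\mathcal C$ contains every constituent of $X$.

Let $P$ be the largest quotient of $P_0$ killed by all $E_i$ with $i<K$, and put $T=\bigoplus_{\mathbf k\in I^\beta}F_{\mathbf k}P$. Since $[P]$ is a highest weight vector for these $E_i$, we have $T\in\mathcal C$. By adjunction, $\Phi=\operatorname{Hom}(T,-)$ on $\mathcal C$.

So $T$ is projective in $\mathcal C$, and $\Phi$ sends simple objects of $\mathcal C$ to simple $\operatorname{End}(T)$-modules or to zero. The algebra $\operatorname{End}(P)$ is local, so by (Q2) these modules remain simple over $R(\beta)$. This proves the claim.

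Combining the claim with (5) gives
$$\operatorname{rk}_{\mathbb C}(V)=\sum_{\mathbf c}[X:L(\mathbf c)]\ \operatorname{mult}_{\mathbf j'}(\Phi L(\mathbf c))\ \operatorname{mult}_{\mathbf i'}(\Phi L(\mathbf c)).\tag{6}$$

**Step 4: the sum is in $\mathsf{GapP}$.** The coefficient $[X:L(\mathbf c)]$ is a signed sum of Verma multiplicities.

By (Q1), $\operatorname{mult}_{\mathbf k}(\Phi\Delta(\mathbf c))$ is a sum of multiplicities $[\Delta(\mathbf c'):L(\mathbf a_0)]$. The sum is over the ways of lowering entries of $\mathbf c$, one set of positions for each run. So this is a $\mathsf{GapP}$ function. It vanishes unless every partial sum of $\mathbf c$ is at least the corresponding partial sum of $\mathbf a_0$.

We may therefore restrict to the weights $\mathbf c\le\mathbf a$ with this property. They have polynomially bounded entries, and chains of them have polynomial length. Inverting the multiplicity matrix on this set, as in Lemma 4, shows that $\operatorname{mult}_{\mathbf k}(\Phi L(\mathbf c))$ is in $\mathsf{GapP}$.

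Hence (6) is in $\mathsf{GapP}$, and Proposition 7 gives $\mathsf{PP}=\mathsf{SPP}$. ∎
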